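\documentclass[prl,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Criteria for homogeneous and bimodal energy relaxation\\
in quasi-one-dimensional compounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heat relaxation in density wave compounds shows either one peak that
shifts with the pumping time or two peaks that exchange weight. We derive
both behaviors from the coupled dynamics of defects and phonons. For a
scale-free defect spectrum with an exponent between $0.36$ and $0.64$,
there is a single drifting peak in every calorimeter. If instead an
effective defect heat capacity exceeds $e^2$ times that of the phonons and
addenda, equilibrium relaxation is bimodal for every heat link. The constant
$e^2$ is optimal, and one kind of defect is enough. We prove bimodality for
a commensurate strong pinning model with tunneling and arbitrary pair
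interactions. Finally, a rigid shift of the spectrum implies the scaling
$w^2\sim\ln\tau_m$ between its width and its position, with coefficient $2$.
\end{abstract}

\maketitle

The spectrum of relaxation times is often the only available record of the
slow degrees of freedom of a disordered solid~\cite{Phillips}. A peak that
moves with the waiting time is usually read as aging~\cite{Lundgren}, and
two peaks are read as two kinds of relaxing objects. In a thermal experiment
this reading requires care. The temperature that is recorded is also the
field that drives the defects, and it responds to the heat that they release.

Quasi-one-dimensional compounds with a charge density wave, spin density
wave or spin-Peierls ground state are an extreme case, since slow defects
dominate their heat capacity below $0.5$~K~\cite{Biljak,Lasjau96}.
Lasjaunias {\it et al.}~\cite{Source} found that they fall into two classes.
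In incommensurate (TMTSF)$_2$PF$_6$ a single peak shifts with the pumping
time, and its width $w$ and position $\tau_m$ obey $w^2\sim\ln\tau_m$.
In commensurate (TMTTF)$_2$PF$_6$ weight passes from a fast peak to a slow
one. These authors related the scaling to a log-normal
cascade~\cite{Castaing} and the two peaks to two kinds of solitons. They
left open the commensurate dynamics in the presence of both quantum and
collective effects.

The available theory rests on the bisolitons created by strong pinning
impurities~\cite{Larkin}. Their collective dynamics gives power-law spectra
and interrupted aging~\cite{Melin02,Melin05}. These calculations prescribe
the temperature, and they do not account for the bimodal weight transfer.
Later experiments resolved one or two Gaussian components in several
compounds, and again assigned two components to two kinds of
defects~\cite{Sahling}. Calorimetrists know that one internal time constant
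produces two exponentials~\cite{Shepherd,Khansili}. However, two exponentials
need not give two peaks, and we know of no criterion that decides the matter
for distributed or interacting defects.

In this Letter we obtain such criteria. We treat the homogeneous shift and
the scaling of the width first, and then bimodality. We end by verifying the
bimodality criterion in an interacting quantum model of a commensurate
compound. We assume throughout linear response, a uniform phonon temperature,
and Markovian defect dynamics with detailed balance.

Phonons and addenda have a heat capacity $C_0>0$ and are linked to the cold
source by a conductance $K>0$. By detailed balance, the energy $H$ of the
defects has the equilibrium autocorrelation
\begin{equation}
\frac{\langle\delta H(t)\delta H\rangle}{k_BT^2}
=\int e^{-\lambda t}c(d\lambda),\qquad c\geq0 .
\label{corr}
\end{equation}
After a unit temperature step the defects absorb the energy
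$\int(1-e^{-\lambda t})c(d\lambda)$~\cite{Nielsen}. We call $c$ the defect
spectrum and write $M_k=\int\lambda^kc(d\lambda)$, so that $M_0>0$ is the
defect heat capacity. By energy conservation, the temperature $z(t)$ after a
unit heat pulse has the Laplace transform $1/Y(s)$, where
\begin{equation}
Y(s)=K+C_0s+\int\frac{s\lambda}{s+\lambda}\,c(d\lambda).
\label{Y}
\end{equation}
We allow $M_0=\infty$ provided this integral converges.
The reciprocal of any function of the form (\ref{Y}) equals
$\int a(d\lambda)/(s+\lambda)$ for a positive measure $a$ on
$(0,\infty)$~\cite{Schilling}. Thus $z(t)=\int e^{-\lambda t}a(d\lambda)$.

Let a constant power be applied for a pumping time $t_p$ and removed at
$t=0$. Then $\Delta T(t)\propto\int_t^{t+t_p}z$, and the relaxation rate
$S=-d[\Delta T(t)/\Delta T(0)]/d\ln t$ is
\begin{equation}
S(t)\propto t\int\Omega\,e^{-\lambda t}a(d\lambda),\qquad
\Omega=1-e^{-\lambda t_p}.
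\label{S}
\end{equation}
Equilibrium corresponds to $\Omega=1$ and a short pulse to
$\Omega\propto\lambda$. When $a$ has a density, the measured spectrum per
unit $\ln\tau$, with $\tau=1/\lambda$, is $P\propto\Omega\,a(\lambda)$.
We call the relaxation homogeneous if $S$ has one maximum for every $t_p$.
We call a curve $S$ bimodal if it has at least two maxima.

Shift and weight transfer have a common origin. By Eq.~(\ref{S}),
\begin{equation}
\frac{\partial^2\ln S}{\partial t\,\partial t_p}
=-{\rm Cov}\Big(\lambda,\frac{\lambda}{e^{\lambda t_p}-1}\Big)>0,
\label{mono}
\end{equation}
where the covariance is taken with the weight
$\Omega e^{-\lambda t}a(d\lambda)$. The sign follows because the second
argument decreases with $\lambda$. As $t_p$ grows, every nondegenerate
maximum therefore moves to longer times, and the later of two maxima gains
height relative to the earlier one. It remains to count the maxima.

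We begin with broad spectra. Let $c$ have a smooth positive density, and
write $Y(-\lambda+i0)=K-C_0\lambda+R+iI$, with
\begin{equation}
I=\pi\lambda^2c(\lambda),\qquad
R={\rm P}\!\!\int\frac{\lambda\lambda'c(\lambda')}{\lambda-\lambda'}\,
d\lambda' .
\end{equation}
With $D=\lambda\,d/d\lambda$, define the local exponent $\alpha=D\ln I$ and
the curvature $r=\lambda^2R''/I$. Both depend on the defects alone. Put
$b=\alpha(1-\alpha)$ and $m=\min(\alpha,1-\alpha)$.
{\it If at every $\lambda$ one has $0<\alpha<1$ and
\begin{equation}
\sqrt{(D\alpha)^2+r^2}<2m\sqrt b-b,
\label{homog}
\end{equation}
then $P$ and $S$ each have exactly one maximum, for all $K$, $C_0$ and $t_p$.
The maximum of $S$ moves continuously to longer times as $t_p$ increases.}

To prove this we eliminate the calorimeter. Let $v=(K-C_0\lambda+R)/I$, so
that $a(\lambda)=1/[\pi I(1+v^2)]$. The operator $D^2-D$ annihilates
$K-C_0\lambda$. Applying it to $vI$ gives
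\begin{equation}
D^2v=(1-2\alpha)Dv+(b-D\alpha)v+r .
\label{ode}
\end{equation}
Set $v=\cot\vartheta$ with $0<\vartheta<\pi$, and define
$j=-\sin\vartheta\,Dv$, $g=2j\cos\vartheta$ and $\phi=D\ln\Omega$. Then
$D\ln P=\phi-\alpha+g$, and Eq.~(\ref{ode}) yields
\begin{eqnarray}
D^2\ln P&=&D\phi+g^2+(1-2\alpha)g-2j^2-2b\cos^2\vartheta\nonumber\\
&&+\,D\alpha\cos2\vartheta-r\sin2\vartheta .
\label{second}
\end{eqnarray}
With $u=\lambda t_p$ we have $\phi=u/(e^u-1)\geq1-u/2$. Hence
$D\phi=\phi(1-u-\phi)\leq-\phi(1-\phi)$, a bound that also holds in
equilibrium, where $\phi=0$. Moreover
$2j^2+2b\cos^2\vartheta\geq2\sqrt b\,|g|$. At a stationary point of $P$ we
may substitute $\phi=\alpha-g$, and we obtain
\begin{eqnarray}
D^2\ln P&\leq&2g^2+2(1-2\alpha)g-2\sqrt b\,|g|-b\nonumber\\
&&+\sqrt{(D\alpha)^2+r^2}.
\label{bound}
\end{eqnarray}
Since $0\leq\phi\leq1$, we have $\alpha-1\leq g\leq\alpha$. The first line of
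Eq.~(\ref{bound}) is convex in $g$ on each side of zero. Its values at
$g=\alpha-1$, $0$ and $\alpha$ are $b-2(1-\alpha)\sqrt b$, $-b$ and
$b-2\alpha\sqrt b$. The largest is $b-2m\sqrt b$, because $m\leq\sqrt b$.
Under condition (\ref{homog}), every stationary point is thus a strict maximum.
Being integrable in $\ln\lambda$, $P$ has exactly one, at $\lambda_*$, and
vanishes at both ends.

The passage to $S$ is the usual variation diminishing argument~\cite{Karlin}.
Integration by parts gives $S=\int P'(\lambda)e^{-\lambda t}d\lambda$, so that
\begin{equation}
\frac{d}{dt}\big(e^{\lambda_*t}S'\big)
=\int\lambda(\lambda-\lambda_*)P'e^{-(\lambda-\lambda_*)t}d\lambda<0 .
\end{equation}
Since $S$ vanishes at $t=0$ and at infinity, $S'$ has exactly one zero, which is
simple. Equation (\ref{mono}) completes the proof.

For a power law $I=A\lambda^\alpha$, the integral in Eq.~(\ref{Y}) equals
$As^\alpha/\sin\pi\alpha$. Then $r=-b\cot\pi\alpha$, and condition
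(\ref{homog}) reads $\cot\pi m<2\sqrt{m/(1-m)}-1$. The left side decreases
with $m$ and the right side increases. At $m=0.36$ they are $0.471$ and $0.5$.
Relaxation is therefore homogeneous in every calorimeter if
\begin{equation}
0.36\leq\alpha\leq0.64 .
\label{window}
\end{equation}
For $P$, neither end can be moved outward by $0.01$. Indeed, take
$\alpha=0.35$, $\phi=0$, $v=3/4$ and $g=\alpha$, which is realized by
$K\simeq0.52I$ and $C_0\lambda\simeq0.28I$. Equation (\ref{second}) gives
$D^2\ln P\simeq0.0048>0$, so that $P$ has a minimum between two maxima. The
same value is obtained for a short pulse at $\alpha=0.65$, $v=-3/4$ and
$g=\alpha-1$.

Real spectra have cutoffs. As these recede, $Y$ converges, and with it $S$
and its derivatives. Since the zero of $S'$ is simple, no second peak appears
in a given compact window of positive $t$ and $t_p$ once the cutoffs are
remote enough. The exponent is measurable, because in equilibrium
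$S\sim t^{-\alpha}$ at long times. For (TMTSF)$_2$PF$_6$ the reported value is
$0.5$ at both $270$ and $400$~mK~\cite{Melin02}, in the middle of the window
(\ref{window}). At $500$~mK it is $0.7$, where the criterion is silent.

We next consider the scaling of the width. The limits $s\to\infty$ and
$s\to0$ of Eq.~(\ref{Y}) give two sum rules for the equilibrium spectrum
$Ka(d\lambda)/\lambda$:
\begin{equation}
\langle1/\tau\rangle=K/C_0\equiv1/\tau_b,\qquad
\langle\tau\rangle=(C_0+M_0)/K .
\label{sum}
\end{equation}
Here $\tau_b$ is the time constant of the calorimeter without defects. Let
$\ln\tau_m$ and $w^2$ be the mean and variance of $\ln t$ under the
equilibrium $S$.
{\it If the equilibrium spectrum is the short-pulse spectrum translated by
$L>0$ in $\ln\tau$, then $L=\ln(1+M_0/C_0)$ and
\begin{equation}
w^2=2\ln(\tau_m/\tau_b)+2\gamma_E+\pi^2/6+\epsilon ,
\label{scaling}
\end{equation}
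where $\gamma_E$ is Euler's constant. For $L\leq4$ one has
$|\epsilon|\leq110\,e^{-2\pi^2/L}$. A Gaussian spectrum of any width
satisfies the hypothesis, with $\epsilon=0$.}

Put $x=\ln(\tau/\tau_b)$ and let $P(x)$ be the equilibrium spectrum. By the
first sum rule, the normalized pulse spectrum is $e^{-x}P(x)$. The hypothesis
is therefore $e^{-x}P(x)=P(x+L)$, an equation known from length-biased
sampling~\cite{Pakes}. It gives $\langle e^x\rangle=e^L$, and the second sum
rule then fixes $L$. The Gaussian of mean $L/2$ and variance $L$ is a
solution, and every Gaussian with $\langle e^{-x}\rangle=1$ is of this form.
Any other solution is this Gaussian times a nonnegative $L$-periodic
function, whose Fourier coefficients obey $|p_l|\leq p_0$.

Let $y=x-L/2$ and $\eta=e^{-2\pi^2/L}$. The Gaussian averages of
$e^{2\pi ily/L}$ multiplied by $1$, $y$ and $y^2-L$ are $\eta^{l^2}$,
$2\pi il\eta^{l^2}$ and $-4\pi^2l^2\eta^{l^2}$. For $L\leq4$ we have
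$\eta<0.0072$. Summing over $l$ gives $p_0<1.015$,
$|\langle y\rangle|\leq13\eta$ and $|{\rm Var}\,x-L|\leq82\eta$. Finally,
$\ln t$ is $\ln\tau$ plus the logarithm of an independent unit exponential
variable, which has mean $-\gamma_E$ and variance $\pi^2/6$. This proves
Eq.~(\ref{scaling}).

The shift, the Gaussian shape and the scaling reported in Ref.~\cite{Source}
are thus linked, and no cascade has to be postulated. The first sum rule
plays the part of the fixed mean dissipation in log-normal
turbulence~\cite{Kolmogorov}. The quoted width $w=2.1$ would correspond to
$L\simeq2.8$, where $|\epsilon|\lesssim0.1$. Unimodality alone does not
imply Eq.~(\ref{scaling}), which therefore tests how rigid the shift is.
The test requires $\tau_b(T)$, and we have not carried it out.

We now turn to bimodality. Assume that the moments involved are finite, and
let $n=M_0M_2/M_1^2\geq1$, which measures the spread of the defect rates.
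{\it Suppose that
\begin{equation}
M_2^3/M_3^2\geq e^2C_0 ,
\label{bi1}
\end{equation}
or that
\begin{equation}
M_0\geq8n^2\ln(10n)\,C_0 .
\label{bi2}
\end{equation}
Then for every $K$ the curve $S$ is bimodal in equilibrium and for all
sufficiently long $t_p$. For every $t_p$ it has a maximum in a fixed interval
$[t_1/2,t_1]$, with $t_1<2C_0/(K+M_1)$. The constant $e^2$ cannot be lowered.}

The fast peak is thus pinned to within a factor of two, while by
Eq.~(\ref{mono}) it loses height relative to the slow one. This is the
behavior observed in commensurate compounds. For a single defect time,
condition (\ref{bi1}) is simply $M_0\geq e^2C_0$. For a Gaussian band of
variance $\sigma^2$ in $\ln\tau$, it is $\ln(M_0/C_0)\geq2+3\sigma^2$.

For the proof set $C_0=1$, $\mu=K+M_1$ and
$\kappa(t)=\int\lambda^2e^{-\lambda t}c(d\lambda)$. Equation (\ref{Y}) is
equivalent to
\begin{equation}
z'=-\mu z+\kappa*z,\qquad z(0)=1,
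\label{volterra}
\end{equation}
where $*$ denotes convolution. Hence $a$ is a probability measure with mean
$\mu$ and variance $M_2$. In equilibrium
$S'\propto\int F(\lambda t)a(d\lambda)$, with $F(u)=(1-u)e^{-u}$. We show that
$S'$ is negative at a time $t_1$ and positive at a later time.

Let $\delta=M_2/\mu^2<M_2/M_1^2$. Either hypothesis implies $\delta<e^{-2}$,
since $M_1^2/M_2=M_0/n$ and $M_1M_3\geq M_2^2$. For $u\geq0$,
\begin{equation}
F(u)\leq-e^{-2}+(1+e^{-2})(u-2)^2/4 .
\label{hermite}
\end{equation}
Indeed, the parabola meets $F$ at $0$ and is tangent to it at $2$. On $[0,4]$,
$F$ minus the parabola therefore equals $F'''(\zeta)u(u-2)^2/6$ for some
$\zeta\in[0,4]$, and $F'''(\zeta)=(\zeta-4)e^{-\zeta}\leq0$. Beyond $4$ the
parabola is positive and $F$ is negative. Averaging Eq.~(\ref{hermite}) at
$t_1=2/[(1+\delta)\mu]$ gives
\begin{equation}
\int F(\lambda t_1)\,a(d\lambda)\leq\frac{\delta-e^{-2}}{1+\delta}<0 .
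\end{equation}
By Eq.~(\ref{mono}), $S'(t_1)<0$ for every $t_p$. On the other hand,
$\Omega e^{-\lambda t}/\lambda$ decreases with $\lambda$. The mean rate under
the weight in Eq.~(\ref{S}) is then at most
$\int\lambda^2a/\int\lambda a=2/t_1$, so that $S$ increases for $t<t_1/2$.
This locates the fast peak.

Under condition (\ref{bi1}), choose the time unit so that $M_3=M_2$. Then
$\mu>M_2\geq e^2$ and $t_1<1$. Both $\kappa$ and $z$ are log-convex, so that
$\kappa'\geq-\kappa$ and $k=-z'/z$ decreases from $\mu$. Differentiating
$\mu-k=(\kappa*z)/z$ gives
\begin{equation}
-k'\geq M_2+(\mu-k)(k-1).
\end{equation}
Writing $\mu-1=2\sqrt{M_2}\sinh\nu$, we see that $k$ reaches $1$ within a time
\begin{equation}
\int_1^\mu\frac{dk}{M_2+(\mu-k)(k-1)}
=\frac{2\nu}{\sqrt{M_2}\cosh\nu}<\frac2e .
\end{equation}
Thus $k(1)<1$, and in equilibrium $S'\propto z(1-tk)$ is positive at $t=1$.

Under condition (\ref{bi2}), choose instead the unit so that
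$M_2=M_1\equiv G$. Then $\mu>G\geq8n\ln(10n)>18$ and
$t_1<t_a\equiv1/(4n)$. Under the probability $\lambda c(d\lambda)/G$, the
mean of $\lambda$ is $1$, and by Jensen's inequality that of $\ln\lambda$ is
at least $-\ln n$. A second use of Jensen's inequality gives
$Ge^{-t}/n\leq\kappa(t)\leq G$. The iterative solution of
Eq.~(\ref{volterra}) has positive terms that increase with $\kappa$.
Replacing $\kappa$ by $G$ gives the transform $s/(s^2+\mu s-G)$. One of its
poles lies below $-\mu$, with residue less than $1$. The other lies in
$(0,1)$, with residue less than $G/\mu^2$. Hence
$z\leq e^{-\mu t}+Ge^t/\mu^2$, and
\begin{equation}
t_az(t_a)\leq\frac{G}{4n\mu^2}
\Big[\frac{\mu^2}{G}e^{-\mu/4n}+e^{1/4}\Big]<0.3671\,\frac{G}{n\mu^2}.
\end{equation}
Here the first term in the bracket is at most
$Ge^{-G/4n}\leq0.08\ln(10n)/n<0.1843$, because $\mu>G>8n$. Keeping only the
term of first order in $\kappa$ gives
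\begin{equation}
z(1)\geq\kappa(1)\int_0^1ue^{-\mu u}du>0.3678\,\frac{G}{n\mu^2}.
\end{equation}
Thus $S\propto tz$ increases somewhere between $t_a$ and $1$. Under either
hypothesis $S$ falls and then rises, and so has a second maximum. The strict
inequalities persist for long finite $t_p$.

To see that $e^2$ is optimal, take a single defect time and $M_0<e^2C_0$.
Then $S'\propto a_fF(\lambda_ft)+a_sF(\lambda_st)$ in equilibrium. As
$K\to0$, we have $a_f/a_s\to M_0/C_0$ and $\lambda_s/\lambda_f\to0$. Since
$F\geq-e^{-2}$, $S'$ is positive as long as $\lambda_st$ is below a small
fixed number. Beyond that point $e^{\lambda_st}S'$ decreases, because the
derivative of its fast term is exponentially small in $\lambda_f/\lambda_s$.
For small $K$ there is therefore only one maximum.

A cutoff at long times also produces two peaks, with no condition on $C_0$ or
on the fast defects.
{\it If no defect time exceeds $\tau_2$, and
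\begin{equation}
M_{-1}\geq13K\tau_2^2 ,
\label{bi3}
\end{equation}
then $S$ is bimodal over an interval of pumping times.}

Set $\tau_2=C_0+M_0=1$. Let a bar denote the average over $\tau=1/\lambda$
weighted by heat capacity, with $C_0$ placed at $\tau=0$, so that
$13K\leq\bar\tau\leq1$. For $\lambda<1$ we have
$Y(-\lambda)=K-\lambda\bar\chi$, with $\chi=1/(1-\lambda\tau)$. Below
$\lambda=1$, the measure $a$ therefore consists of one atom, at
$\lambda_s<K$. With $\chi$ evaluated there, its weight is
$a_s=1/\overline{\chi^2}$, and
\begin{equation}
B\equiv\int_{\lambda\geq1}\frac{a(d\lambda)}{\lambda}
=\frac1K-\frac{a_s}{\lambda_s}
=a_s\frac{\overline{\tau\chi^2}}{\bar\chi}.
\end{equation}
Since $\chi$ increases with $\tau$ and $1\leq\chi\leq13/12$, it follows that
$\bar\tau\leq B/a_s\leq13/12$.

Take $t_2=7/2$ and $u=\lambda t_2$. On the support of $a$, either $u<0.27$
or $u\geq3.5$. For any $t_p$ we then have
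$t_2S''+2S'\propto\int\Omega(u^2-4u+2)e^{-u}a>0$ at $t_2$, so that a
stationary point there is a nondegenerate minimum. In equilibrium the slope
at $t_2$ is positive, since $\int F(u)a\geq0.55a_s-0.08B$. For a short pulse
$S\propto th$, with $h=-z'$, and
\begin{eqnarray}
&&\int_0^{t_2}[th(t)-t_2h(t_2)]\,dt\nonumber\\
&&\quad=\int\big[1-(1+u+u^2)e^{-u}\big]\frac{a(d\lambda)}{\lambda}
\nonumber\\
&&\quad\geq a_s(0.49\,\bar\tau-6.125\,\lambda_s)>0 .
\end{eqnarray}
We bounded the bracket in the second line by $-u^2/2$ on the atom and by
$0.49$ elsewhere. The pulse curve thus decreases somewhere before $t_2$.
If its slope at $t_2$ is nonnegative, Eq.~(\ref{mono}) gives two maxima for all
small $t_p>0$. Otherwise $S'(t_2)$ vanishes at some finite $t_p$, and the
resulting minimum persists for nearby $t_p$. This proves the statement.
In particular, an incommensurate sample with a maximal relaxation time must
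become bimodal if its heat link is weak enough.

These results change the counting of relaxing entities. Suppose that the
equilibrium signal consists of two sharp modes, with times $\theta_f<\theta_s$
and weights $p_f+p_s=1$. Inverting
$K/Y=p_f/(1+s\theta_f)+p_s/(1+s\theta_s)$ gives exactly one defect time:
\begin{equation}
\tau=p_f\theta_s+p_s\theta_f,\qquad
\frac{M_0}{C_0}=p_fp_s\frac{(\theta_s-\theta_f)^2}{\theta_f\theta_s}.
\end{equation}
Equation (\ref{sum}) also forces $\theta_f<\tau_b<\theta_s$. Two parallel
Arrhenius lines then enclose $C_0/K$, and their common slope need not be a
barrier. For two modes of equal weight one decade apart, as a rough model of
(TMTTF)$_2$PF$_6$~\cite{Source}, we find $\tau=5.5\,\theta_f$ and
$M_0\simeq2C_0$. This is below $e^2C_0$, so that in such a sample the
equilibrium bimodality should disappear when the link is made sufficiently
weak.

We finally show how commensurability leads to conditions (\ref{bi1}) and
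(\ref{bi2}). In the cluster model of Ref.~\cite{Melin05}, nearby impurities
at lattice sites $y_l$ pin one bisoliton, and their pinning energies add.
We take impurities of equal strength $V$ and neglect the elastic energy in
the barrier. For a modulation of wave vector $Q$, the barrier is then
$2V|\sum_le^{iQy_l}|$. If the order of commensurability is $2$, $3$, $4$ or
$6$, the sum lies on a square or triangular lattice of unit spacing. Either
it vanishes, and the cluster does not pin, or its modulus is at least $1$.
With a common attempt time, all activation times therefore obey
$\tau_i\geq\tau_1$, where $\tau_1$ is that of an isolated impurity. For an
incommensurate $Q$ there is no such gap, since $N$ consecutive sites give the
modulus $|\sin(NQ/2)/\sin(Q/2)|$, which can be arbitrarily small.

We represent each pinned bisoliton by a doublet, and allow $H$ to be any
traceless sum of one- and two-doublet terms. An example is
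$H=-\sum\Delta_i\sigma_i^x-\sum J_{il}\sigma_i^z\sigma_l^z$, which contains
the tunneling proposed in Ref.~\cite{Source} and interactions of any range.
We work to leading order in $1/T$, as is appropriate to the observed $T^{-2}$
heat capacity. Activation is taken to erase the state of doublet $i$ at the
rate $1/\tau_i$. The corresponding dissipator $\mathcal D$ multiplies
$\sigma_i$ by $1/\tau_i$ and $\sigma_i\sigma_l$ by $1/\tau_i+1/\tau_l$.
Activation is far slower than the coherent motion, so we use the weak
coupling limit~\cite{Davies}. On operators commuting with $H$, it replaces
$\mathcal D$ by $\Pi\mathcal D\Pi$. Here $\Pi$ projects onto these operators,
orthogonally for $(A,A')={\rm tr}\,A^\dagger A'/{\rm tr}\,1$.

The correlation in Eq.~(\ref{corr}) is now
$(H,e^{-t\Pi\mathcal D\Pi}H)/k_BT^2$. Computing it would require the
many-body eigenstates, but its first moments do not. Let $f>0$ be the
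fraction of $(H,H)$ carried by terms that involve a doublet with
$\tau_i=\tau_1$. Since $\Pi H=H$,
\begin{eqnarray}
k_BT^2M_0&=&(H,H),\nonumber\\
k_BT^2M_1&=&(H,\mathcal DH)\geq f\,(H,H)/\tau_1,\\
k_BT^2M_2&=&\|\Pi\mathcal DH\|^2\leq\|\mathcal DH\|^2
\leq2(H,\mathcal DH)/\tau_1 .\nonumber
\end{eqnarray}
Hence $n\leq2/f$. {\it Equilibrium relaxation in the commensurate model is
therefore bimodal, for every heat link and any number of doublets, as soon as}
\begin{equation}
M_0\geq32f^{-2}\ln(20/f)\,C_0 .
\label{micro}
\end{equation}
Tunneling and interactions enter this condition only through $M_0$ and $f$.
For $f=1$, $M_0\geq96\,C_0$ suffices. Since $f$ is independent of temperature,
while $M_0/C_0\propto T^{-5}$ for a phonon background, cooling drives the
system toward this regime. For independent doublets no rate exceeds
$1/\tau_1$, so that $M_2^3/M_3^2\geq M_2\tau_1^2\geq fM_0$. Condition
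(\ref{bi1}) then lowers the requirement to $fM_0\geq e^2C_0$.

In conclusion, we have derived both classes of heat relaxation from explicit
conditions on the defect spectrum. Spectra close to a power law with
$\alpha=1/2$ shift homogeneously, and a rigid shift fixes the relation
between width and position. A gap in the barriers, such as commensurability
provides, gives a pinned fast peak and a transfer of weight, even with
tunneling and interactions and without a second kind of soliton.
Our criteria are sufficient rather than necessary, and they do not bound the
relative heights of the peaks. The incommensurate exponent $\alpha$ is taken
from experiment, and we have not derived it from a pinning model. Linear
response also predicts a tail $t^{-1-\alpha}$ for $t\gg t_p$, and so does not
explain the $t_p$-independent exponent reported in Ref.~\cite{Melin02}.
Measuring one sample with two different heat links would test the theory
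directly, since by Eq.~(\ref{Y}) only the constant term of $Y$ may change.

\end{document}
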